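# A short proof of Gilmer's inequalities for the cut number and the Heegaard genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer showed that the $SO(3)$ quantum invariants of all links in a closed 3-manifold generate a power of the ideal $(1-q)$, and bounded the exponent in terms of the $p$-cut number and the Heegaard genus. We prove this without integral TQFT. The lower bound follows from crossing changes and two identities in a group ring. The upper bound follows from Parseval's identity.

## 1. Introduction

### Notation

Let $p\ge5$ be prime and let $q$ be a primitive $p$th root of unity. Put
$$d=\tfrac{p-1}2,\qquad R=\mathbb Z[q],\qquad h=1-q,\qquad A=-q^{d+1},\qquad \delta=-q-q^{-1}.$$
The ideal $(h)$ of $R$ is prime, contains $p$, and is fixed by complex conjugation. Let $v$ be its valuation, and note that $v(2)=0$. Let $\mathcal O=R$ if $p\equiv3 \pmod 4$, and $\mathcal O=R[i]$ otherwise.

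Write $[\ ]$ for the Kauffman bracket at $A$, with $[\emptyset]=1$. A framed knot *coloured* $z^k$ means $k$ parallel copies of it, and we extend this linearly to polynomials in $z$. Set
$$e_0=1,\qquad e_1=z,\qquad e_{k+1}=ze_k-e_{k-1},\qquad \Omega=\sum_{k=0}^{d-1}e_k(\delta)\,e_k .$$

Let $M$ be a closed connected oriented 3-manifold, obtained by surgery on a framed link $L\subset S^3$ with $|L|$ components. A framed link $G\subset M$ can be isotoped into $S^3\setminus L$. The Witten–Reshetikhin–Turaev invariant of the pair is [BHMV]
$$I_p(M,G)=\kappa^{-\operatorname{sign}L}\,\mathcal D^{-|L|}\,[L(\Omega)\cup G].$$
Here $\kappa\in\mathcal O$ is a root of unity, and $\mathcal D=\sqrt{-p}/(q-q^{-1})$ is real and equals $h^{d-1}$ times a unit of $\mathcal O$. Thus $I_p(M,G)$ is a unit of $\mathcal O$ times
$$h^{-(d-1)|L|}\,[L(\Omega)\cup G]\ \in R[1/h].\tag{1}$$
We extend $v$ to such products by ignoring the unit.

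The numbers (1) lie in $R$ [Mu, MR]; this is reproved below. Gilmer's ideal $J_p(M)$ is the intersection with $R$ of the $\mathcal O$-ideal generated by all the $I_p(M,G)$. Since $\mathcal O$ is $R$ or $R\oplus iR$, it is the $R$-ideal generated by the numbers (1).

A *good $p$-surface* [G2] is obtained from a compact oriented surface by attaching its boundary to a collection of circles, each boundary component by a covering map of degree divisible by $p$. The *$p$-cut number* $c_p(M)$ is the largest number of disjoint PL embedded good $p$-surfaces in $M$ with connected complement. The *cut number* $c(M)$ is defined in the same way using closed oriented surfaces, so $c(M)\le c_p(M)$. Let $g(M)$ be the Heegaard genus.

**Theorem (Gilmer [G3]).** *There is an integer $j_p(M)\geq 0$ with $J_p(M)=(h)^{j_p(M)}$, and*
$$0\le c(M)\le c_p(M)\le \frac{j_p(M)}{d-1}\le g(M).$$

### Previous work

The only earlier proof I know is that of [G3]. It rests on integral TQFT on both sides.

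* The form of $J_p(M)$ and the upper bound use the lattices of [G1], their lollipop bases [GM1], and the orthogonal lollipop bases for the Hopf pairing [GM2].
* The bound $(d-1)c\le j_p$ is Theorem 15.1 of Gilmer and Masbaum [GM1], an application of their theory of these lattices. Cochran and Melvin [CM] had proved the corresponding divisibility of $I_p(M,\emptyset)$ for zero-surgeries on boundary links in $S^3$. See Suzuki [Su] for finer results on boundary links.
* The passage from $c$ to $c_p$ in [G2] uses weak type-$p$ surgery and the congruence property of the genus one representation.

### What is new

The theorem is Gilmer's; the contribution here is a proof that uses none of the results just listed. The lower bound (§§2–3) is proved directly for $c_p$. It needs only the definition (1), the Kauffman relations and the Lickorish–Wallace theorem, and it contains the integrality of $I_p$ as its simplest case. The rest of the theorem (§4) follows from one identity in the ordinary TQFT.

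For completeness, §5 proves the other main assertion of [G3], that $j_p$ is invariant under weak $p$-congruence. The proof of the Theorem does not use that section.

Several ideas are borrowed. Alternating sums over detours, and the principle behind Lemma 1, are due to Goussarov [Go] (see also [BN]). Related estimates appear in [GM1], [GMW] and [Ts]. Expanding $\Omega$ near $z=\delta$ is standard in work on integrality [MR, CM, GMW]. The argument of §4 is an arithmetic analogue of the genus bound obtained from unitarity by Garoufalidis [Ga] and Turaev [Tu]. The main new step is Lemma 2.

## 2. Detours

A *detour* is a knot in $S^3$ cut by two points into two framed arcs $a^0,a^1$. Let $\Lambda$ be a set of $n$ disjoint detours $(a_j^0,a_j^1)$. A *closure* of $\Lambda$ is a compact framed 1-manifold $T\subset S^3$ whose boundary consists of the $2n$ cut points and which is otherwise disjoint from $\Lambda$. Framings are normal vector fields that agree at the cut points. Put
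$$[T;\Lambda]=\sum_{\epsilon\in\{0,1\}^n}(-1)^{\epsilon_1+\dots+\epsilon_n}\,[T\cup a_1^{\epsilon_1}\cup\dots\cup a_n^{\epsilon_n}].$$
Let $B(\Lambda)\subset R$ be the ideal generated by these numbers as $T$ ranges over *all* closures, and let $\nu(\Lambda)=v(B(\Lambda))$.

A crossing change alters a bracket by $A-A^{-1}\in(h)$ times the difference of the two smoothings. A change of framing multiplies it by a power of $-A^3\equiv1 \pmod h$. A smoothing of a closure is again a closure. Hence:

$(*)$ *A crossing change or a change of framing in $T$ alters $[T;\Lambda]$ by an element of $hB(\Lambda)$.*

**Lemma 1.** $2\nu(\Lambda)\ge|\Lambda|$.

*Proof.* Induct on $|\Lambda|$, the empty case being trivial. Choose a detour $(a^0,a^1)$ and let $\Lambda'$ consist of the others. For any closure $T$,
$$[T;\Lambda]=[T\cup a^0;\Lambda']-[T\cup a^1;\Lambda'].\tag{2}$$
Since $S^3$ is simply connected, we can move an arc $a$ from $a^0$ to $a^1$ by a generic homotopy fixing its ends, and then correct its framing. The number $[T\cup a;\Lambda']$ changes at finitely many moments, which are of two kinds.

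* The arc $a$ crosses itself or $T$, or its framing is corrected. By $(*)$ the change lies in $hB(\Lambda')$.
* The arc $a$ crosses an arc $b$ of a detour $D\in\Lambda'$. Only the terms containing $b$ change, and their sum is $\pm[T\cup a\cup b;\Lambda'\setminus\{D\}]$. By $(*)$ the change lies in $hB(\Lambda'\setminus\{D\})$.

By induction, every change has valuation at least $1+(|\Lambda|-2)/2=|\Lambda|/2$. ∎

The next lemma says that a detour bounding a good $p$-surface counts twice. It is convenient to thicken the surface. A *slab* is a submanifold $X=(S\times[0,1])\cup V$ of a 3-manifold, where:

* $S$ is a compact connected oriented surface with a distinguished boundary circle $K$;
* $V$ is a possibly empty union of disjoint solid tori, meeting $S\times[0,1]$ exactly in $(\partial S\setminus K)\times[0,1]\subset\partial V$;
* each circle of $\partial S\setminus K$ winds around its solid torus a multiple of $p$ times.

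The *rim* of $X$ is the annulus $K\times[0,1]$, which we also regard as a framed knot.

**Lemma 2.** *Let $X_1,\dots,X_c\subset S^3$ be disjoint slabs. Suppose that every detour of $\Lambda$ meeting $X_i$ is a level circle $K_i\times\{t\}$ of its rim, with $0<t<1$, and that the number $s_i$ of these detours is at most $p-1$. Then*
$$2\nu(\Lambda)\ge|\Lambda|+s_1+\dots+s_c .$$

Note that closures may pass through the slabs freely.

*Proof.* Induct on $s=\sum s_i$, for all collections of slabs and detours at once. The case $s=0$ is Lemma 1. So suppose $s_1>0$, fix a closure $T$, and consider the ideal
$$\mathfrak q=\{r\in R: 2v(r)\ge|\Lambda|+s\}.$$
Let $(a^0,a^1)$ be the highest detour on the rim of $X_1$, at level $t$, and let $\Lambda'$ consist of all the other detours. By induction $2\nu(\Lambda')\ge|\Lambda|+s-2$, so $hB(\Lambda')\subset\mathfrak q$.

Write $S=S_1\times\{t\}$. Choose an open neighbourhood $U$ of $S\cup V_1$ that misses $\Lambda'$ and the other slabs. An arc $a\subset U$ with the same ends as $a^0$ determines the element $a\cdot(a^0)^{-1}$ of $\pi_1U$. By general position, every element comes from an embedded arc whose interior misses $T$. A generic homotopy of such an arc within $U$ crosses only the arc itself and $T$. So by $(*)$ there is a well-defined additive map
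$$\phi:\mathbb Z[\pi_1U]\to R/\mathfrak q,\qquad \phi\big(a\cdot(a^0)^{-1}\big)=[T\cup a;\Lambda'].$$
Since $p\in(h)$, we have $p\phi=0$. Let $w=a^1\cdot(a^0)^{-1}$. By (2), we must show that $\phi(w-1)=0$.

Given $x_1,\dots,x_r\in\pi_1U$, choose $r$ disjoint subarcs in order along $a^0$. Complete the $j$th subarc to a detour in $U$, in general position, so that taking this detour turns $a^0$ into an arc representing $x_j$. The $2^r$ resulting routes represent the products $x_1^{\epsilon_1}\cdots x_r^{\epsilon_r}$. Therefore
$$\phi\big((x_1-1)\cdots(x_r-1)\big)=\pm[T'';\Lambda''],$$
where $\Lambda''$ is $\Lambda'$ together with the $r$ new detours, and $T''$ is $T$ together with the rest of $a^0$. We use this twice.

**(a)** *If $x,x'\in\pi_1S$, then $\phi((x-1)(x'-1))=0$.* Shorten $X_1$ to $(S_1\times[0,t'])\cup V_1$, with $t'$ just below $t$. The two new detours can be chosen close to $S$ and away from $V_1$, so that they miss the shortened slab. Then $\Lambda''$ has $|\Lambda|+1$ detours, of which $s-1$ lie on rims. By induction $B(\Lambda'')\subset\mathfrak q$.

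**(b)** *If $x\in\pi_1U$, then $\phi((x-1)^p)=0$.* Discard the slab $X_1$. Then $\Lambda''$ has $|\Lambda|+p-1$ detours, of which $s-s_1$ lie on rims. Since $s_1\le p-1$, induction again gives $B(\Lambda'')\subset\mathfrak q$.

Now use the identities
$$xx'-1=(x-1)+(x'-1)+(x-1)(x'-1),\qquad x^p-1\equiv(x-1)^p \pmod p .$$
By (a), the map $x\mapsto\phi(x-1)$ is a homomorphism on $\pi_1S$, so it factors through $H_1(S)$. By (b), it vanishes on each boundary circle of $S$ lying on $V_1$, since such a circle is a $p$th power in $\pi_1U$. But $w$ is homologous in $S$ to the sum of these circles, suitably oriented. Hence $\phi(w-1)=0$. ∎

## 3. The lower bound

Suppose $M$ contains $c\ge0$ disjoint good $p$-surfaces $F_1,\dots,F_c$ with connected complement. We prove that
$$v\big(I_p(M,G)\big)\ge(d-1)c\qquad\text{for every framed link }G\subset M.\tag{3}$$

**Step 1.** *$M$ is surgery on a framed link $L\subset S^3$ such that $c$ components of $L$ are the rims of disjoint slabs, and the other components miss these slabs.*

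Since the complement is connected, there are disjoint circles $\gamma_1,\dots,\gamma_c$ such that $\gamma_i$ meets $\bigcup F_j$ just once, transversely, at a nonsingular point of $F_i$. Let $V_i$ be a thin regular neighbourhood of the singular circles of $F_i$, and let $W_i$ be a thin tubular neighbourhood of $\gamma_i$. Let $S_i$ be the component of $F_i\setminus\operatorname{int}(V_i\cup W_i)$ that meets $W_i$. Thickening $S_i$ and adding $V_i$ gives a slab whose rim is a meridional annulus on $\partial W_i$.

Perform an integral surgery on each $W_i$, obtaining a manifold $N$. The rims are now longitudinal annuli on the new solid tori, so surgery on the rims turns $N$ back into $M$.

By the Lickorish–Wallace theorem, surgery on some framed link in $N$ gives $S^3$. We can isotope this link off the slabs: move it off the solid tori $V_i$, make it meet each $S_i\times[0,1]$ in vertical segments, and slide these out through the rim. After this surgery the slabs lie in $S^3$. Take $L$ to be the dual surgery link together with the rims.

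**Step 2.** *Put $y=z-\delta$. Then $\Omega$ is an $R$-linear combination of the elements $h^{2(d-1-k)}y^k$ with $0\le k\le d-1$.*

We have $e_k(-t-t^{-1})=(-1)^k(t^{k+1}-t^{-k-1})/(t-t^{-1})$. So the monic polynomial $e_d-e_{d-1}$ has the $d$ distinct roots $-q^j-q^{-j}$, $1\le j\le d$, the first of which is $\delta$. By the recursion for $e_k$, the sum $y\Omega$ telescopes:
$$y\Omega=e_{d-1}(\delta)\,e_d-e_d(\delta)\,e_{d-1}=e_{d-1}(\delta)\,(e_d-e_{d-1}).$$
Hence
$$\Omega=e_{d-1}(\delta)\prod_{j=2}^{d}\Big(y+q^{-j}(1-q^{j-1})(1-q^{j+1})\Big).$$
The constant term of each of these $d-1$ factors is divisible by $h^2$, as required.

**Step 3.** *The colour $-2y$ is a pair of detours.*

In an annulus, draw two parallel copies of the core and join them by two nearby rungs. The ends of the rungs cut each circle into a short arc and a long arc, making it a detour. Frame everything by the normal to the annulus.

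Taking both short arcs, or both long arcs, gives a circle bounding a disc in the annulus. Each of the two mixed choices gives a curve isotopic to the core. The alternating sum is therefore $2\delta-2z=-2y$.

**Step 4.** *Proof of (3).*

Number the components of $L$ so that the first $c$ are the rims. Colour the $j$th component by $y^{k_j}$, where $k_j\le d-1$. By Step 3,
$$(-2)^{\sum k_j}\,[L(y^{k_1},y^{k_2},\dots)\cup G]=[T;\Lambda],$$
where $\Lambda$ consists of $2k_j\le p-3$ level circles in the $j$th framing annulus, for each $j$, and $T$ consists of $G$ and the rungs. By Lemma 2,
$$v\big([L(y^{k_1},y^{k_2},\dots)\cup G]\big)\ \ge\ \sum_{j\le c}2k_j+\sum_{j>c}k_j .$$
Now include the coefficients $h^{2(d-1-k_j)}$ from Step 2. Each rim contributes $2(d-1)$ to the bound, and each other component contributes $2(d-1)-k_j\ge d-1$. Thus
$$v\big([L(\Omega)\cup G]\big)\ge(d-1)(|L|+c).$$
By (1), this is (3). ∎

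In particular the numbers (1) lie in $R$, and $J_p(M)\subset(h)^{(d-1)c_p(M)}$.

## 4. The upper bound

We use two standard facts about the TQFT of [BHMV], with complex coefficients.

1. A closed oriented surface $\Sigma$ has a vector space $\mathcal V(\Sigma)$ with a Hermitian form. A compact connected 3-manifold $H$ with boundary $\Sigma$, containing a framed link $G$, gives a vector $Z(H,G)$. We multiply the usual form by $\mathcal D$, so that, up to a power of $\kappa$,
$$\big(Z(H',G'),Z(H,G)\big)=I_p(H'\cup_\Sigma-H,\;G'\cup G).$$

2. If $H$ is a handlebody of genus $g$, the admissible even colourings of a spine give an orthogonal basis $\{b_m\}$ of $\mathcal V(\partial H)$, one member of which is $Z(H,\emptyset)$. Each $b_m$ is an $R$-linear combination of links in $H$, and $(b_m,b_m)=u_m\mathcal D^g$ with $u_m$ a unit of $R$.

For the second fact see [BHMV, Theorems 4.11 and 4.14]. The numbers $u_m$, and the denominators in the Jones–Wenzl idempotents, are up to sign products and quotients of the quantum integers $(q^n-q^{-n})/(q-q^{-1})$ with $0<n<p$. These are units of $R$.

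Let $M=H'\cup_\Sigma-H$ be a Heegaard splitting of genus $g=g(M)$. Put $\xi=Z(H',\emptyset)$ and $J=J_p(M)$. By the first fact, $(\xi,b_m)\in J\mathcal O$ for all $m$. By the second fact applied to $H'$, we have $(\xi,\xi)=u\mathcal D^g$ with $u$ a unit. Parseval's identity $(\xi,\xi)=\sum_m|(\xi,b_m)|^2/(b_m,b_m)$ now reads
$$u\,\mathcal D^{2g}=\sum_m u_m^{-1}\,(\xi,b_m)\,\overline{(\xi,b_m)} .$$
Therefore
$$h^{2(d-1)g}\in J\bar J\mathcal O\cap R=J\bar J .$$
By unique factorization of ideals in $R$, we get $J=(h)^j$ for some $j\ge 0$. Then $J\bar J=(h)^{2j}$, so $j\le(d-1)g$. Together with §3, this proves the Theorem. ∎

## 5. Complement: weak $p$-congruence

Weak $p$-congruence is the equivalence relation generated by $n/\ell$-surgeries with $p\mid\ell$.

**Proposition (Gilmer [G2, G3]).** *If $M'$ is obtained from $M$ by $n/\ell$-surgery on a knot $\gamma$ and $p\mid\ell$, then $j_p(M')=j_p(M)$.*

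*Proof.* As in [G2], we show that the surgery amounts to colouring $\gamma$. We use the classical construction of the Weil representation.

Let $W$ be a tubular neighbourhood of $\gamma$, with meridian $\mu$ and longitude $\lambda$. The cores coloured $(-1)^{x-1}e_{x-1}$, for $1\le x\le d$, form an orthogonal basis $\{\beta_x\}$ of $\mathcal V(\partial W)$, with equal norms. The new solid torus gives the vector $\rho(f)\beta_1$. Here $\rho$ is the projective unitary action of $SL_2(\mathbb Z)$, and $f\mu=n\mu+\ell\lambda$.

Write $f$ as a word in $\tau:(\mu,\lambda)\mapsto(\mu,\lambda+\mu)$ and $\sigma:(\mu,\lambda)\mapsto(-\lambda,\mu)$. With $\lambda$ suitably oriented, the standard twist and Hopf link formulas give, up to roots of unity in $\mathcal O$,
$$\rho(\tau)\beta_x=q^{x^2/2}\beta_x,\qquad \rho(\sigma)\beta_x=\mathcal D^{-1}\sum_{k=1}^d\frac{q^{xk}-q^{-xk}}{q-q^{-1}}\,\beta_k ,$$
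with exponents read in $\mathbb F_p$.

Take a vector space with basis $\{\eta_x\}_{x\in\mathbb F_p}$, and identify $\beta_x$ with $\eta_x-\eta_{-x}$. Up to scalars, the two operators are the restrictions of
$$\hat\tau\eta_x=q^{x^2/2}\eta_x,\qquad \hat\sigma\eta_x=\sum_{k\in\mathbb F_p}q^{xk}\eta_k .$$
Both commute with $\eta_x\mapsto\eta_{-x}$. Put $P\eta_x=q^x\eta_x$ and $Q\eta_x=\eta_{x+1}$. Up to scalars, $P$ and $Q$ commute, conjugation by $\hat\tau$ sends $(P,Q)$ to $(P,QP)$, and conjugation by $\hat\sigma$ sends $(P,Q)$ to $(Q^{-1},P)$.

So the word $\hat f$ corresponding to $f$ conjugates $P$ to a multiple of $P^nQ^\ell=P^n$. Both $P$ and $P^n$ have distinct eigenvalues, so $\hat f$ permutes the lines $\mathbb C\eta_x$. Hence $\rho(f)\beta_1=\alpha\beta_x$ for some $x$ and some scalar $\alpha$.

The formulas for $\rho$ show that $\alpha$ is a unit of $\mathcal O$ times an element of $R[1/h]$. Unitarity gives $\alpha\bar\alpha=1$, so $v(\alpha)=0$. Any link $G\subset M'$ can be moved off the new solid torus, and then
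$$v\big(I_p(M',G)\big)=v\big(I_p(M,G\cup\gamma(e_{x-1}))\big)\ge j_p(M).$$
Thus $j_p(M')\ge j_p(M)$. The inverse surgery has denominator $\pm\ell$, which gives the opposite inequality. ∎
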